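\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}~~}{\unskip\nobreak\hfill\hbox{$\Box$}\par\bigskip}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title{Chaplygin's Sphere and the Lines on Two Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf\large Abstract}
\end{center}

Duistermaat \cite{D} proved that the rotational motion of Chaplygin's sphere \cite{Ch} is algebraically integrable after a change of time. A complex level surface of the constants of motion becomes a complex torus when a curve of genus 17 is added to it, and the velocity field is constant on this torus. One of his proofs resolves the singularities of the projective closure and expands the vector fields at infinity. The other passes through elliptic coordinates and hyperelliptic integrals.

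We give a short proof which needs neither. The six equations of the level surface say that a certain plane in $\C^6$ is isotropic for two quadratic forms. The set of all such planes is the required completion. On it the two vector fields of the problem are cross products, defined by the same formula at finite and at infinite points. The smoothness of the completion and the independence of the vector fields both follow from the fact that a linear map of a complex plane has an eigenvector. The commutation of the vector fields then needs no computation.

The theorem is stated in Section \ref{eqsec} and proved in Sections \ref{pencilsec}--\ref{torussec}. The classical theorem that the lines on two quadrics in $\CP^5$ form a Jacobi variety is not used; it comes out at the end of Section \ref{torussec}. In Section \ref{realsec} we deduce that every regular real level set consists of two tori with quasi-periodic motion. Each section closes with a subsection ``Duistermaat'', which compares it with \cite{D} and with other earlier work.

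\section{The System and the Theorem}
\label{eqsec}

\subsection{The Rotational Motion}

A ball with center of mass at its center rolls without slipping on a horizontal plane. Let $I=\mathrm{diag}(I_1,I_2,I_3)$ be its positive definite inertia tensor and $\rho>0$ its mass times its squared radius. Put
\[
J=(I+\rho)^{-1}=\mathrm{diag}(J_1,J_2,J_3).
\]
The angular momentum $j$ about the point of contact is constant, and we assume $j\neq0$. For an attitude $A\in\SO$ write $u=A^{-1}e_3$ and $v=A^{-1}j$. For $\nu\in\R^3$ let $\mathrm R_\nu$ be the left invariant vector field on $\SO$ with angular velocity $\nu$ in the body, so that $\mathrm R_\nu u=u\times\nu$ and $\mathrm R_\nu v=v\times\nu$.

Chaplygin's equation of motion is $\mathrm dA/\mathrm dt=\mathrm R_\omega$, where $\omega$ is determined by
\begin{equation}
(I+\rho)\,\omega-\rho\,\ip u\omega\,u=v,
\label{moment}
\end{equation}
and the kinetic energy is $T_j(A)=\frac12\ip v\omega$. With $X=\rho^{-1}-\ip u{Ju}>0$ and $Y=\ip u{Jv}$, solving (\ref{moment}) gives
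\begin{equation}
\omega=J\,(v+(Y/X)\,u),\qquad 2T_j=\ip v{Jv}+Y^2/X.
\label{omega}
\end{equation}
We consider the vector fields
\begin{equation}
\xi=X^{1/2}\,\mathrm R_\omega,\qquad \eta=X^{1/2}\,\mathrm R_{(I+\rho)\omega}.
\label{realfields}
\end{equation}
The first is the velocity field in the time $\tau$ defined by $\mathrm d\tau/\mathrm dt=X^{-1/2}$.

\subsection{The Complex Level Surface}

Put $z=X^{1/2}$ and $\zeta=-Y/z$. On the level set $T_j=T$ we have
\begin{equation}
\begin{pmatrix}\ip uu&\ip uv\\ \ip uv&\ip vv\end{pmatrix}=F,\qquad
\begin{pmatrix}\ip u{Ju}+z^2&\ip u{Jv}+z\zeta\\ \ip u{Jv}+z\zeta&\ip v{Jv}+\zeta^2\end{pmatrix}=G,
\label{M}
\end{equation}
where
\begin{equation}
F=\begin{pmatrix}1&j_3\\ j_3&\|j\|^2\end{pmatrix},\qquad
G=\begin{pmatrix}1/\rho&0\\0&2T\end{pmatrix}.
\label{FG}
\end{equation}
Since $z\omega=J(zv-\zeta u)$, the vector fields (\ref{realfields}) take the polynomial form
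\begin{equation}
\begin{array}{ll}
\xi u=u\times J(zv-\zeta u),\qquad&\xi z=\det(u,Ju,Jv),\\
\xi v=v\times J(zv-\zeta u),&\xi\zeta=\det(v,Ju,Jv),\\
\eta u=z\,u\times v,&\eta z=\det(v,u,Ju),\\
\eta v=\zeta\,u\times v,&\eta\zeta=\det(v,u,Jv).
\end{array}
\label{fields}
\end{equation}

From here until Section \ref{realsec}, $J$ is any complex diagonal matrix, $F$ and $G$ are any complex symmetric $2\times2$ matrices, and $\ip{\cdot}{\cdot}$ is complex bilinear. Let $M$ be the set of solutions $((u,z),(v,\zeta))\in\C^8$ of (\ref{M}), and put $p(\lambda)=\det(G-\lambda F)$. Our only assumption is that
\begin{equation}
\text{$p$ has degree two, with zeros $J_4,J_5$ such that $J_1,\dots,J_5$ are distinct.}
\label{hyp}
\end{equation}

\begin{theorem}
\label{main}
Assume {\em(\ref{hyp})}. Then $M$ is a smooth connected surface. The normalization $\widehat M$ of its closure in $\CP^8$ is smooth, and $\widehat M\setminus M$ is a smooth connected curve of genus $17$.

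The vector fields {\em(\ref{fields})} are tangent to $M$ and extend to regular vector fields on $\widehat M$, which commute and are linearly independent at every point. For each $m\in\widehat M$ the map $(\tau,\sigma)\mapsto \mathrm e^{\tau\xi}\mathrm e^{\sigma\eta}(m)$ induces an isomorphism from $\C^2/\Lambda$ onto $\widehat M$, where $\Lambda$ is a lattice of rank four which does not depend on $m$.
\end{theorem}

\begin{corollary}
\label{real}
For Chaplygin's sphere, let $T$ be a regular value which $T_j$ attains. Then the level set $T_j=T$ in $\SO$ consists of two analytic tori of dimension two. In the time $\tau$ the motion on them is quasi-periodic, with analytic dependence on $j$ and $T$.

If the $I_i$ are distinct and $j$ is not vertical, then {\em(\ref{hyp})} holds for {\em(\ref{FG})}, so that the motion is algebraically integrable in the sense of Theorem {\em\ref{main}}.
\end{corollary}

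\subsection{Duistermaat}

The equation of motion and the change of time go back to Chaplygin \cite{Ch}. The field $\eta$, the variables $z,\zeta$ and the system (\ref{M}), (\ref{fields}) are from \cite[\S8.1, \S9.1]{D}. Theorem \ref{main} is \cite[Prop.~10.8]{D}. It is stated there for diagonal $F$ and $G$, after a reduction to horizontal $j$ which we shall not need. Corollary \ref{real} combines \cite[\S4.4, Cor.~8.4, \S10.1]{D}.

Another known route maps the system to the Clebsch system on $\mathfrak e(3)$, as in \cite[\S9.3]{D}. It then relies on the integration of that system, for which see \cite{FT,FMS}. Fedorov \cite{F} reports a solution of Chaplygin's problem in theta functions. The real system is conformally Hamiltonian \cite{BM,BBM}, which explains the real tori but does not give their complex completion.

\section{A Pencil of Quadrics}
\label{pencilsec}

\subsection{The Completion}

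On $W=\C^4\times\C^2$, with points $w=(u,z,s)$, $u\in\C^3$, $z\in\C$, $s\in\C^2$, define symmetric bilinear forms $P$ and $Q$ by
\[
P(w,w)=\ip u{Ju}+z^2-\ip s{Gs},\qquad Q(w,w)=\ip uu-\ip s{Fs}.
\]
Their linear combinations form the {\em pencil}. For $S$ in the pencil, $Sw$ denotes the linear form $S(w,\cdot)$.

Let $N$ be the set of the two-dimensional linear subspaces $L\subset W$ on which $P$ and $Q$ both vanish. It is a closed subvariety of the Grassmann manifold, hence compact. Let $D$ be the closed subset of those $L\in N$ for which $L\cap\C^4\neq0$.

A plane complementary to $\C^4$ has a unique basis
\begin{equation}
x=(u,z,1,0),\qquad y=(v,\zeta,0,1),
\label{chart}
\end{equation}
and these planes form a standard chart $\C^8$ of the Grassmann manifold. The equations (\ref{M}) say exactly that $Q$ and $P$ vanish on the span of $x$ and $y$. Therefore
\[
M=N\setminus D.
\]

By (\ref{hyp}), $F^{-1}G$ has the distinct eigenvalues $J_4$ and $J_5$. Its eigenvectors are orthogonal for both $F$ and $G$. Hence there are linear coordinates $s_4,s_5$ on $\C^2$ in which
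\begin{equation}
P(w,w)=\sum_{i=1}^3J_iu_i^2+z^2-J_4s_4^2-J_5s_5^2,\qquad
Q(w,w)=\sum_{i=1}^3u_i^2-s_4^2-s_5^2 .
\label{diag}
\end{equation}

\begin{lemma}
\label{key}
Let $L\in N$ and let $S,S'$ be a basis of the pencil. Then
\begin{itemize}
\item[{\em i)}] $Sw\neq0$ for every nonzero $w\in L$;
\item[{\em ii)}] $S'L$ is not contained in $SL$;
\item[{\em iii)}] $L$ is not contained in $\C^4$.
\end{itemize}
\end{lemma}

\begin{proof}
Because the $J_i$ are distinct, at most one of the six coefficients of $S$ in the coordinates (\ref{diag}) is zero. So $Sw=0$ puts $w$ on a coordinate axis. On no axis do $P$ and $Q$ both vanish, which proves i).

If $S'L\subset SL$, then by i) $S^{-1}S'$ is a linear map from $L$ to itself. An eigenvector $w$ of it satisfies $(S'-cS)w=0$ for some $c\in\C$, contrary to i).

If $L\subset\C^4$, then the forms in $PL$ and $QL$ vanish on the four-dimensional space $L\oplus\C^2$. By i), both $PL$ and $QL$ are then the whole annihilator of this space, contrary to ii).
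\end{proof}

\subsection{Smoothness}

\begin{lemma}
\label{smooth}
The six equations of $N$ have independent differentials at every point of $N$. Hence $N$ is smooth and of dimension two at each of its points.
\end{lemma}

\begin{proof}
Let the columns of a $6\times2$ matrix $Z$ span $L\in N$. The equations are ${}^tZPZ={}^tZQZ=0$. A linear relation between their differentials is a pair of symmetric $2\times2$ matrices $\alpha,\beta$ such that
\[
PZ\alpha+QZ\beta=0 .
\]
Suppose $(\alpha,\beta)\neq(0,0)$. We claim that for some $e\in\C^2$ the vectors $\alpha e$ and $\beta e$ are linearly dependent and not both zero. Take a nontrivial zero $e$ of the quadratic form $\det(\alpha e,\beta e)$. If $\alpha e=\beta e=0$, then by symmetry $\alpha$ and $\beta$ both map $\C^2$ into the line $e^\perp$, and any vector outside their common kernel will do instead.

Thus $\alpha e=af$ and $\beta e=bf$, with $f\neq0$ and $(a,b)\neq(0,0)$. But then $(aP+bQ)Zf=0$, contrary to Lemma \ref{key}~i). As the Grassmann manifold has dimension eight, the lemma follows.
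\end{proof}

\subsection{Duistermaat}

The smoothness of $M$ is \cite[Prop.~10.1]{D}. The completion is obtained in \cite[\S10.2]{D} from the closure of $M$ in $\CP^8$, which is singular along a curve. The variety $N$ is classical. It is the variety of lines on the intersection of two quadrics in $\CP^5$, and its smoothness is well known \cite{R}, \cite[Ch.~6]{GH}. The closest precedent for its use in mechanics is Kn\"orrer's treatment \cite{K} of the geodesics on an ellipsoid. I have not found in the literature the identification of $M$ with a chart of $N$, nor the description of $\xi$ and $\eta$ in the next section.

\section{The Vector Fields as Cross Products}
\label{fieldsec}

\subsection{One Formula on All of $N$}

Let $L\in N$, and let $L^\circ=(W/L)^*$ be the four-dimensional space of the linear forms which vanish on $L$. It contains $PL$ and $QL$. A basis $x,y$ of $L$ gives the volume form $\det(\cdot,\cdot,\cdot,\cdot,x,y)$ on $W/L$. Let $\Delta$ be the dual volume form on $L^\circ$. The {\em cross product} $[\ell_1,\ell_2,\ell_3]\in W/L$ of three elements of $L^\circ$ is defined by
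\[
\ell\bigl([\ell_1,\ell_2,\ell_3]\bigr)=\Delta(\ell,\ell_1,\ell_2,\ell_3),\qquad \ell\in L^\circ .
\]
It is alternating, and it vanishes precisely when its arguments are linearly dependent.

The tangent space of the Grassmann manifold at $L$ is $\mathrm{Hom}(L,W/L)$. We define two elements of it by
\begin{equation}
\xi_L(w)=[Px,\,Qw,\,Py],\qquad \eta_L(w)=[Pw,\,Qx,\,Qy],\qquad w\in L.
\label{cross}
\end{equation}
A change of the basis $x,y$ with determinant $\delta$ divides $\Delta$ by $\delta$, and multiplies $Px\wedge Py$ and $Qx\wedge Qy$ by $\delta$. So $\xi_L$ and $\eta_L$ do not depend on the basis. Using a local frame $x,y$, we see that they are regular functions of $L$ on all of $N$.

\begin{proposition}
\label{frame}
The vector fields {\em(\ref{cross})} are tangent to $N$ and linearly independent at every point of $N$. On $M$ they are equal to {\em(\ref{fields})}.
\end{proposition}

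\begin{proof}
By Lemma \ref{smooth}, $\phi\in\mathrm{Hom}(L,W/L)$ is tangent to $N$ if and only if the bilinear forms $(Pw')(\phi w)$ and $(Qw')(\phi w)$ on $L$ are antisymmetric. For $\phi=\xi_L$ these forms are $0$ and $\Delta(Qw',Px,Qw,Py)$. For $\phi=\eta_L$ they are $\Delta(Pw',Pw,Qx,Qy)$ and $0$. All four are antisymmetric.

Suppose that $a\xi_L+b\eta_L=0$ with $(a,b)\neq(0,0)$. Complete $S=aP+bQ$ to a basis $S,S'$ of the pencil. For every basis $x,y$ of $L$ we have
\[
0=(a\xi_L+b\eta_L)(x)=[Px,\,Qx,\,Sy],
\]
and the right hand side is a nonzero multiple of $[S'x,Sx,Sy]$. The forms $Sx$ and $Sy$ are independent by Lemma \ref{key}~i), so $S'x\in SL$. Since $x$ can be any nonzero vector of $L$, this contradicts Lemma \ref{key}~ii).

Finally let $L\in M$, with the basis (\ref{chart}). Identify $W/L$ with $\C^4$, so that $\phi x$ and $\phi y$ are the velocities of $(u,z)$ and $(v,\zeta)$. Restriction to $\C^4$ identifies $L^\circ$ with $\C^3\times\C$. Then $\Delta$ is the ordinary determinant, and
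\[
[(a_1,c_1),(a_2,c_2),(a_3,c_3)]
=\bigl(c_1\,a_2\times a_3+c_2\,a_3\times a_1+c_3\,a_1\times a_2,\;-\det(a_1,a_2,a_3)\bigr).
\]
Substituting $Px=(Ju,z)$, $Py=(Jv,\zeta)$, $Qx=(u,0)$ and $Qy=(v,0)$, we get
\begin{align*}
\xi_L(x)&=(z\,u\times Jv+\zeta\,Ju\times u,\;-\det(Ju,u,Jv)),\\
\xi_L(y)&=(z\,v\times Jv+\zeta\,Ju\times v,\;-\det(Ju,v,Jv)),\\
\eta_L(x)&=(z\,u\times v,\;-\det(Ju,u,v)),\\
\eta_L(y)&=(\zeta\,u\times v,\;-\det(Jv,u,v)),
\end{align*}
which is (\ref{fields}).
\end{proof}

\subsection{Duistermaat}

Proposition \ref{frame} replaces the case analysis in \cite[Prop.~10.2]{D}, as well as the power series in the proof of \cite[Prop.~10.8]{D} which show that the apparent poles of $\xi$ and $\eta$ cancel.

\section{The Curve at Infinity}
\label{infsec}

\subsection{Five Square Roots}

By Lemma \ref{key}~iii), each $L\in D$ meets $\C^4$ in a line. Let $D_0$ be the open subset of $D$ where $z$ does not vanish on this line. Define $D_1,D_2,D_3$ in the same way, with $u_1,u_2,u_3$ in place of $z$.

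A plane $L\in D_0$ has a basis $x=(u,1,0)$, $y=(v,0,s)$, in which $s\neq0$ and $y$ is unique up to a factor. We solve the equations of $N$ in three steps. Write $d_i=(J_i-J_k)(J_i-J_l)$, where $\{i,k,l\}=\{1,2,3\}$.

The equations $Q(x,x)=P(x,x)=0$ read $\ip uu=0$ and $\ip u{Ju}=-1$. They are two independent linear equations for the $u_i^2$. Since $\sum1/d_i=\sum J_i/d_i=0$ and $\sum J_i^2/d_i=1$, their general solution is
\begin{equation}
u_i^2=(\lambda-J_i)/d_i,\qquad i=1,2,3,\quad\lambda\in\C .
\label{ui}
\end{equation}

The equations $Q(x,y)=P(x,y)=0$ say that $v$ is orthogonal to $u$ and $Ju$. The vector $n=u\times Ju$ satisfies $\ip nn=-\ip u{Ju}^2=-1$. So $n\neq0$, and $v$ is a multiple of $n$. If $v$ were zero, then $Q(y,y)=P(y,y)=0$ would force $s=0$, because $J_4\neq J_5$. We may therefore normalize $y$ by $v=n$.

From (\ref{ui}) we obtain
\[
n_i^2=(J_k-J_l)^2\,u_k^2\,u_l^2=-(\lambda-J_k)(\lambda-J_l)/d_i ,
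\]
so $\ip n{Jn}=-\lambda$ by Lagrange interpolation. The equations $Q(y,y)=P(y,y)=0$ now read $s_4^2+s_5^2=-1$ and $J_4s_4^2+J_5s_5^2=-\lambda$, that is,
\begin{equation}
s_5^2=(\lambda-J_4)/(J_4-J_5),\qquad s_4^2=(\lambda-J_5)/(J_5-J_4).
\label{si}
\end{equation}

Conversely, every solution of (\ref{ui}) and (\ref{si}) gives a plane in $D_0$, and the normalized vectors $x,y$ depend regularly on $L\in D_0$. Hence $D_0$ is isomorphic to the affine curve
\begin{equation}
t_i^2=\lambda-J_i,\qquad i=1,\dots,5,
\label{H}
\end{equation}
where $t_1,\dots,t_5$ are constant nonzero multiples of $u_1,u_2,u_3,s_5,s_4$.

\begin{proposition}
\label{curve}
$D$ is a smooth connected curve of genus $17$.
\end{proposition}

\begin{proof}
At a point of (\ref{H}) at most one $t_i$ vanishes. This $t_i$, or $\lambda$ if none vanishes, is a local coordinate. So $D_0$ is smooth. A loop of $\lambda$ around $J_i$ changes the sign of $t_i$ alone. The monodromy is therefore transitive on the 32 sheets, and $D_0$ is connected.

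For $i=1,2,3$, replace $(P,Q)$ by $(Q,P-J_iQ)$, which changes neither $N$ nor $D$. After a rescaling of the coordinates this pair again has the form (\ref{diag}), with five distinct constants and with $u_i$ in the role of $z$. So $D_i$ is a smooth connected curve as well. The sets $D_0,\dots,D_3$ cover $D$, and each meets $D_0$ by (\ref{ui}). Thus $D$ is a smooth connected compact curve, and $D\setminus D_0$ is finite.

The function $\lambda:D\to\CP^1$ has degree 32 and is branched only over $J_1,\dots,J_5,\infty$. Around each of these six values the monodromy is a nontrivial change of signs, so over each lie 16 simple ramification points. The Riemann--Hurwitz formula gives $2g-2=-2\cdot32+6\cdot16=32$.
\end{proof}

\subsection{Duistermaat}

In \cite[\S10.2]{D} this curve is reached by a local study of the singularities at infinity, as a double covering of a double covering of an elliptic curve. The curve (\ref{H}) is known as a Humbert--Edge curve, and its relation to curves of genus two is classical; see \cite{CF}.

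\section{The Complex Torus}
\label{torussec}

\subsection{Proof of Theorem \ref{main}}
\label{proofsubsec}

By Lemma \ref{smooth} and Proposition \ref{curve}, $N$ is a nonempty smooth projective surface. A component of $N$ is compact and of positive dimension, so it cannot lie in the affine chart $\C^8$. Every component therefore meets the connected curve $D$, and $N$ is connected. The complement $M$ of $D$ is then connected and dense in $N$.

Let $q_{kl}=x_ky_l-x_ly_k$ be the Pl\"ucker coordinates of $L$, in the original coordinates of $W$, and put
\[
\pi(L)=(q_{16}:q_{26}:q_{36}:q_{46}:q_{51}:q_{52}:q_{53}:q_{54}:q_{56})\in\CP^8 .
\]
These nine numbers vanish together only if $L\subset\C^4$, which Lemma \ref{key}~iii) excludes. So $\pi$ is a linear projection of $N$ from a center disjoint from $N$, and such a projection is a finite morphism \cite[I.5.3]{S}. On $M$ it is the inclusion $(u:z:v:\zeta:1)$, and it maps $D$ into the hyperplane at infinity. Hence $\pi$ is a finite birational morphism from a smooth variety onto the closure of $M$. That is, it is the normalization. We have shown that $\widehat M=N$ and $\widehat M\setminus M=D$.

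By Proposition \ref{frame}, $\xi$ and $\eta$ form a holomorphic frame on $N$. Let $\theta$ be either form of the dual frame. Then $\mathrm d\theta$ is a holomorphic two-form, and $\int_N\mathrm d\theta\wedge\overline{\mathrm d\theta}=0$ by Stokes' theorem. The integrand is nonnegative and vanishes only where $\mathrm d\theta$ does, so $\mathrm d\theta=0$. Thus $\theta([\xi,\eta])=-\mathrm d\theta(\xi,\eta)=0$ for both forms $\theta$, and $\xi$ and $\eta$ commute.

As $N$ is compact, the two flows define a holomorphic action of $\C^2$. By the independence of $\xi$ and $\eta$, its orbits are open and its stabilizers are discrete. Since $N$ is connected there is only one orbit, and since $\C^2$ is abelian all points have the same stabilizer $\Lambda$. The quotient $\C^2/\Lambda\simeq N$ is compact, so $\Lambda$ is a lattice of rank four. This proves the theorem.\hfill$\Box$

\subsection{The Jacobi Variety}

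The torus can now be identified with little further work. Let $\Sigma$ be the group of the 16 changes of sign of the coordinates (\ref{diag}) which fix $z$ and have determinant one. Let $C$ be the smooth complete curve of genus two defined by $\mu^2=\prod_{i=1}^5(\lambda-J_i)$.

\begin{proposition}
\label{jac}
The group $\Sigma$ acts on $N$ as the group of all translations of order at most two. Moreover $D/\Sigma\simeq C$ and $N\simeq N/\Sigma\simeq\Jac(C)$.
\end{proposition}

\begin{proof}
The elements of $\Sigma$ preserve $P$, $Q$ and the determinant on $W$. Hence they preserve the fields (\ref{cross}) and act by translations.

Write an element of $\Sigma$ as $(u,z,s)\mapsto(Eu,z,E's)$. Since $Eu\times JEu=(\det E)\,E\,(u\times Ju)$, it acts on the parameters $(u,s)$ of $D_0$ by $(u,s)\mapsto(Eu,(\det E)\,E's)$. These are exactly the 16 even changes of sign of $t_1,\dots,t_5$. So $\Sigma$ acts faithfully and accounts for all 16 translations of order at most two, and multiplication by two identifies $N/\Sigma$ with $N$. Also $D/\Sigma\simeq C$, with $\mu=t_1\cdots t_5$.

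As $\Sigma$ acts freely, $C$ is embedded in the torus $N/\Sigma$. By the universal property of the Jacobi variety, there is a homomorphism $h:\Jac(C)\to N/\Sigma$ which sends the divisor class of $a-b$ to the difference $a-b$ in $N/\Sigma$, for $a,b\in C$. In genus two every divisor class of degree zero has this form, by the Riemann--Roch theorem. So $h$ is injective, and it is an isomorphism because both tori have dimension two.
\end{proof}

\subsection{Duistermaat}

In \cite[\S7, \S8.1]{D} the commutation is derived from an invariant volume form. The argument by Stokes' theorem is a standard one for compact complex surfaces. The passage from commuting fields to a torus is that of Arnol'd \cite[\S49]{A}, and is used in \cite{D} too.

The facts in Proposition \ref{jac} are found in \cite[\S10.3, \S11.4]{D}, where the description of $\Sigma$ is credited to Oort and the Jacobi variety is identified through hyperelliptic integrals. That the variety of lines $N$ is isomorphic to $\Jac(C)$ is a classical theorem; see Narasimhan and Ramanan \cite{NR}, Reid \cite{R} and Donagi \cite{Do}.

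\section{The Real Motion}
\label{realsec}

We return to the real data of Section \ref{eqsec} and prove Corollary \ref{real}. Let $T$ be a regular value attained by $T_j$.

\subsection{The Critical Points}

Put $r=v+\psi u$ and consider the function $\psi\mapsto\ip r{Jr}-\psi^2/\rho$. It is stationary at $\psi=Y/X$. By (\ref{omega}) its value there is $2T_j$, and there $r=(I+\rho)\omega$. We may therefore keep $\psi$ fixed when we differentiate $T_j$, which gives
\begin{equation}
\mathrm R_\nu T_j=\ip{r\times\nu}{Jr}=\ip{\omega\times I\omega}{\nu}.
\label{dT}
\end{equation}
So the fields (\ref{realfields}) are tangent to the level sets of $T_j$, and they are independent exactly at the regular points.

\subsection{Distinct Moments of Inertia and Nonvertical $j$}

In this subsection the $I_i$ are distinct and $j$ is not vertical. Then $(u,v)$ determines $A$. At a real point of $M$ we have $z^2=X>0$ and $\zeta=-Y/z$. Hence the real part of $M$ consists of two copies of the level set $T_j=T$, one for each sign of $z$.

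We verify (\ref{hyp}). The matrix $F$ in (\ref{FG}) is positive definite. So $p$ has degree two, and $F$ and $G$ can be diagonalized together over $\R$. If $p$ had a double zero, $G$ would be a multiple of $F$, necessarily $F/\rho$. At a real point of $M$, the quadratic form $\ip u{(J-1/\rho)u}+z^2$ on $\R^4$ would then vanish on the plane spanned by $(u,z)$ and $(v,\zeta)$. This is impossible, because the form is negative definite on the hyperplane $z=0$.

For $i=1,2,3$, put $k=J_i\,(j+(\rho j_3/I_i)\,e_3)$. Substitution of (\ref{FG}), with $1/\rho-J_i=I_iJ_i/\rho$, gives
\[
p(J_i)=(I_iJ_i/\rho)\,\bigl(2T-\ip jk\bigr).
\]
Choose $A$ such that $\omega=A^{-1}k$ is a multiple of $e_i$. Then $\ip u\omega=k_3=j_3/I_i$, so $\omega$ satisfies (\ref{moment}). By (\ref{dT}), $A$ is a critical point of $T_j$, and its critical value is $\frac12\ip jk$. Since $T$ is regular, $p(J_i)\neq0$. Thus (\ref{hyp}) holds, and Theorem \ref{main} shows that $\xi$ and $\eta$ commute on the level set.

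Next we count the components. The curve $D$ has no real points, since $\ip uu=0$ and $\ip u{Ju}+z^2=0$ have no nonzero real solution. So $M$ and $N$ have the same real points. Identify $N$ with $\C^2/\Lambda$, using a real base point. Because $\xi$ and $\eta$ are real, complex conjugation on $N$ is induced by that on $\C^2$.

The coordinates (\ref{diag}) can be chosen real, so the elements of $\Sigma$ are real. By Proposition \ref{jac} all points of order two are then real, which means that $(\gamma-\overline\gamma)/2\in\Lambda$ for every $\gamma\in\Lambda$. Hence $\Lambda=\Lambda_1\oplus\mathrm i\Lambda_2$, with lattices $\Lambda_1,\Lambda_2$ of rank two in $\R^2$. The real part of $N$ is therefore
\[
(\R^2/\Lambda_1)\times\bigl(\tfrac12\Lambda_2/\Lambda_2\bigr),
\]
a union of four tori. It follows that the level set $T_j=T$ consists of two tori.

\subsection{The General Case}

The triples $(I,j,T)$ for which $T$ is an attained regular value form an open set. Since $\SO$ is compact, the level sets form a locally trivial fibration over it. The triples with distinct $I_i$ and nonvertical $j$ are dense in this set. So every regular level set has two components, and $[\xi,\eta]=0$ on it by continuity. The last paragraph of Subsection \ref{proofsubsec}, with real times, identifies each component with a torus on which $\xi$ is constant.

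Finally, choose locally a base point $m$ which depends analytically on $(j,T)$. The periods are the solutions $(\tau,\sigma)$ of $\mathrm e^{\tau\xi}\mathrm e^{\sigma\eta}(m)=m$. As $\xi$ and $\eta$ are independent, the implicit function theorem continues a basis of periods analytically in $(j,T)$. The resulting maps from $\R^2/\Z^2$ onto the nearby tori are coverings, and by continuity they have degree one. They are analytic diffeomorphisms, depending analytically on $(j,T)$, in which $\xi$ is constant. This proves Corollary \ref{real}.\hfill$\Box$

\subsection{Duistermaat}

Formula (\ref{dT}) and the critical values are those of \cite[\S4.2]{D}. The two components are obtained in \cite[\S4.4]{D} by an isotopy to the Euler top, which also describes the singular level sets. Those level sets, and the motion of the point of contact, are not treated here.

\end{document}
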